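\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\interv}[2]{[\![#1;#2]\!]}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_n)}
\newcommand{\Up}{U_p(\widehat{\mathfrak{sl}}_l)}
\newcommand{\Fq}{\mathbf F_q[\bd s_l]}
\newcommand{\inv}{\operatorname{inv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{A product formula for the bar involution of higher-level $q$-deformed
Fock spaces, and a quasi-linear algorithm for their canonical bases}
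\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We factor the bar involution of every higher-level $q$-deformed Fock space into
explicit elementary operators. As a result, any one canonical basis vector can
be computed in time linear in the dimension of its weight subspace, up to a
factor polynomial in the size of the input.
\end{abstract}

\section{Introduction}

To a multi-charge $\bd s_l\in\mZ^l$ corresponds a level $l$ representation $\Fq$
of $\Uq$, the $q$-deformed Fock space of \cite{JMMO}. Its two canonical bases
are due to Leclerc and Thibon \cite{LT} in level one and to Uglov \cite{U} in
general. Their coefficients are affine parabolic Kazhdan--Lusztig polynomials,
and they give the decomposition numbers of cyclotomic rational Cherednik
algebras (see \cite{W} and the references there). Both bases are defined by
means of a bar involution, whose matrix $A(q)$ is obtained in \cite{U} by
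straightening $q$-wedge products.

Yvonne \cite{Y} showed that straightening can be avoided. He builds a
bar-invariant basis from the actions of two quantum groups and a Heisenberg
algebra \cite[Thm.~3.11]{Y}. On a weight subspace of dimension $D$, he then
inverts a non-triangular $D\times D$ matrix of Laurent polynomials to get
$A(q)$, and solves unitriangular systems. The algorithms of Jacon \cite{J} and
Fayers \cite{F} need no such inversion, but they treat submodules of the Fock
space. Webster's categorification \cite{W} provides a unitriangular
bar-invariant basis of the whole space. In these three approaches, a canonical
basis vector is found by elimination against other canonical basis vectors. In
level one, Dobrovolska, Gorsky and Smirnov \cite{DGS} recently identified $A(q)$
with the lower Gauss factor of an explicit operator. Each of these methods ends
with linear algebra on $D\times D$ matrices, which takes up to order $D^3$
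multiplications of polynomials when done classically. Scott and Sprowl
\cite{SS} compute a parabolic Kazhdan--Lusztig basis element without computing
the others, but we know of no earlier bound for the Fock spaces that is close
to linear in $D$.

In this paper we prove such a bound. The following results hold for all $n$,
$l$ and $\bd s_l$, and for both canonical bases.
\begin{enumerate}
\item The involution has a closed form (Theorem \ref{thm_product}):
\[
A(q)=\prod_\rho\bigl(1+(q-q^{-1})X_\rho\bigr).
\]
Here $\rho$ runs in an explicit order over the rectangles drawn on a cylinder,
and $X_\rho$ sends a standard basis vector either to $0$ or to an explicit
signed power of $q$ times another one.
\item A canonical basis vector indexed by a multi-partition of size $N$ can be
computed, without any other, using
\[
O\bigl(D\cdot\min(lN^2,\ n^2l^2\log^6(2D))\bigr)
\]
additions and shifts of Laurent polynomials. The number of bit operations is
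$D$ times a polynomial in $l$, $N$ and the binary lengths of $n$ and $\bd s_l$
(Theorem \ref{thm_cost}). For the whole transition matrix, the leading factor
$D$ becomes $D^2$. Neither exponent of $D$ can be lowered
(Proposition \ref{prop_sharp}).
\item A single coefficient is an explicit sum over paths, and can be computed in
polynomial space (Corollary \ref{cor_paths}).
\end{enumerate}
Polynomial time for a single coefficient is not to be expected: known results
imply that this problem is $\#\mathrm P$-hard (Proposition \ref{prop_hard}).

The product formula is modelled on Dyer's expression of $R$-polynomials as sums
over monotone paths in the Bruhat graph \cite{Dy}; see \cite{BFP} for operators
of this kind. The new difficulty is that the Fock space is parabolic on both
sides, so that an edge has both a row label and a column label, and must carry a
weight. We order the rectangles by nesting two convex orders of affine type $A$,
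each of the shape used for the affine universal $R$-matrix \cite{TK}. The proof
reverses the order of the rows one step at a time. This is the wall-crossing
idea behind the change-of-charge functors of \cite{W}. We also add empty runners
to the abacus, as in \cite{JM}. The Heisenberg algebra plays no role.

\medskip
\noindent\emph{Notation.} We fix $n,l\geq1$ and put $p:=-q^{-1}$ and
$z:=q-q^{-1}=p-p^{-1}$. We write $\interv ab:=[a,b]\cap\mZ$. If $X$ is a
Laurent polynomial, or an operator on a space with a standard basis,
$\overline X$ is obtained by substituting $q^{-1}$ for $q$ in $X$, or in the
matrix of $X$. Tuples are compared lexicographically.

\section{Higher-level $q$-deformed Fock spaces}

This section restates what we need from \cite{U}, in coordinates that treat $n$
and $l$ alike. The conventions are those of \cite{U,Y}.

\subsection{Configurations on a cylinder}\label{section_config}

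Let $\cC=\cC_{n,l}:=\mZ^2/\mZ(n,-l)$. The class $[x,y]$ of $(x,y)$ is a
\emph{cell}, lying in \emph{column} $x$ and \emph{row} $y$. As a subset of
$\cC$, column $x$ depends only on $x\bmod n$, and row $y$ only on $y\bmod l$.
Every cell is uniquely of the form $[a+nm,b]$ with $a\in\interv1n$,
$b\in\interv1l$, $m\in\mZ$, and its \emph{index} is $a+n(b-1)+nlm$. The index
$k(x,y)$ of $[x,y]$ is strictly increasing in $x$, and
\begin{equation}\label{eq_index}
k(x,y+1)=k(x,y)+n .
\end{equation}
Let $\Omega_M$ be the set of cells of index at most $M$.

A \emph{configuration} is a set $S$ of cells, called \emph{beads}, which is
either finite or \emph{semi-infinite}, that is,
$\Omega_{-M}\subset S\subset\Omega_M$ for some $M$. The other cells are
\emph{holes}. Put $S(x,y):=1$ if $[x,y]\in S$ and $S(x,y):=0$ otherwise. If
$k_1>k_2>\cdots$ are the indices of the beads, $\ket S$ denotes the ordered
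$q$-wedge product $u_{k_1}\wedge u_{k_2}\wedge\cdots$. The configurations with
$r$ beads index the standard basis of the space $\Lambda_r$ of $q$-wedge
products of $r$ factors. The semi-infinite ones index the standard bases of the
spaces $\Lambda^s$, $s\in\mZ$. The vector $\ket{\bd\lambda_l,\bd s_l}$ of
$\Fq\subset\Lambda^{s_1+\cdots+s_l}$ is $\ket S$ for
\[
S=\bigl\{[\lambda^{(b)}_i-i+1+s_b,\ b]\ \big|\ i\geq1,\ 1\leq b\leq l\bigr\}.
\]
We write $T\unlhd S$ for the dominance order on decreasing sequences of indices.

The generators $f_i$ of $\Uq$ (for $n\geq2$) and $\dot f_j$ of $\Up$ (for
$l\geq2$) act on $\Lambda^s$ as follows \cite[Thm.~2.1 and Eq.~(33--36)]{U}:
\begin{align}
f_i\ket S&=\sum_y q^{\sum_{t>y}(S(i,t)-S(i+1,t))}\,
 \ket{S:[i,y]\to[i+1,y]},\label{eq_f}\\
\dot f_j\ket S&=\sum_x p^{\sum_{u>x}(S(u,j)-S(u,j+1))}\,
 \ket{S:[x,j]\to[x,j+1]}.\label{eq_fdot}
\end{align}
Here $\ket{S:\gamma\to\gamma'}$ is the result of moving a bead from $\gamma$ to
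$\gamma'$. It is $0$ unless $\gamma$ is a bead and $\gamma'$ is a hole. The
subscripts $i$ and $j$ matter only modulo $n$ and $l$ respectively. We define
$f_i$ and $\dot f_j$ on $\Lambda_r$ by the same formulas.

The cells $[a+nm,b]$, $m\in\mZ$, form the \emph{runner} $(a,b)$. A semi-infinite
configuration occupies on this runner the positions $m=\nu^{ab}_i-i+c_{ab}$
$(i\geq1)$, for a unique partition $\nu^{ab}$ and integer $c_{ab}$. By the
formulas for the weights \cite[Prop.~2.1]{Y} and the usual formula for the size
of an $n$-core, the configurations in a weight subspace of a Fock space are
exactly those with prescribed row and column sums of the matrix $(c_{ab})$ and a
prescribed value of
\begin{equation}\label{eq_energy}
\mathcal E:=\tfrac12\sum_{a,b}c_{ab}^2+\sum_{a,b}|\nu^{ab}| .
\end{equation}
Given these row and column sums, prescribing $\mathcal E$ is the same as
prescribing $|\bd\lambda_l|$. For $n=1$ we take this as the definition of a
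weight subspace.

\subsection{The involution and the canonical bases}

We use three features of the straightening relations \cite[Prop.~3.16]{U}. Let
$k_1<k_2$, and write $k_i=a_i+n(b_i-1)+nlm_i$ as above.
\begin{itemize}
\item[(S1)] $u_{k_1}\wedge u_{k_2}$ is a nonzero multiple of
$u_{k_2}\wedge u_{k_1}$, with a coefficient depending only on
$a_1,a_2,b_1,b_2$, plus a combination of ordered wedges whose indices lie
strictly between $k_1$ and $k_2$. All terms have the same multisets
$\{a_1,a_2\}$ and $\{b_1,b_2\}$.
\item[(S2)] When indices are written as triples $(a,b,m)$, the coefficients do
not involve $n$ or $l$, and they depend on $a_1,a_2$ and on $b_1,b_2$ only
through their relative orders.
\item[(S3)] If $n=l=1$, then $u_{k_1}\wedge u_{k_2}=-u_{k_2}\wedge u_{k_1}$.
\end{itemize}
The bar involution is semilinear with respect to $q\mapsto q^{-1}$. For finite
$S$, it sends $\ket S$ to the reversed wedge
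$u_{k_r}\wedge\cdots\wedge u_{k_1}$, rescaled so that $\ket S$ has coefficient
$1$. For semi-infinite $S$, one does this to the first $r$ factors, with
$r\gg0$ \cite[\S4.4]{U}. Let $A=A_{n,l}$ be the \emph{linear} operator given by
\[
A\ket S:=\overline{\ket S}=\sum_T a_{T,S}\ket T .
\]

\begin{prop}[\cite{U}; see also {\cite[Prop.~2.10]{Y}}]\label{prop_Uglov}
On $\Lambda_r$ and on $\Lambda^s$, we have $A\overline A=1$, and $a_{T,S}=0$
unless $T\unlhd S$. On $\Lambda^s$ we have
\begin{equation}\label{eq_commute}
A\,\overline{f_i}=f_iA,\qquad A\,\overline{\dot f_j}=\dot f_jA .
\end{equation}
\end{prop}

For $\epsilon=\pm1$, the canonical basis vector $G^\epsilon(\bd\mu_l,\bd s_l)$
is the unique bar-invariant vector
$\sum_{\bd\lambda_l}\Delta^\epsilon_{\bd\lambda_l,\bd\mu_l}(q)
\ket{\bd\lambda_l,\bd s_l}$ such that $\Delta^\epsilon_{\bd\mu_l,\bd\mu_l}=1$
and all the other coefficients lie in $q^\epsilon\mZ[q^\epsilon]$ \cite{U}. It
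is a weight vector.

\subsection{Finite configurations}

The \emph{box} is the set of cells $[x,y]$ with $x\in\interv1n$,
$y\in\interv1l$; these are the cells with index in $\interv1{nl}$. A
\emph{staircase} is a subset of the box which, in these coordinates, has no two
beads $(x,y)$, $(x',y')$ with $x<x'$ and $y<y'$. To \emph{insert empty rows and
columns} is to apply the map $\cC_{n,l}\to\cC_{n',l'}$,
$[a+nm,b]\mapsto[\iota(a)+n'm,\iota'(b)]$, for increasing injections
$\iota:\interv1n\to\interv1{n'}$ and $\iota':\interv1l\to\interv1{l'}$.

\begin{lemma}\label{lemma_finite}\
\begin{itemize}
\item[\rm(i)] On $\Lambda_r$, the operator $A$ preserves the number of beads in
each row and column, and commutes with the insertion of empty rows and columns.
It preserves the span of the configurations with indices in a given interval.
\item[\rm(ii)] $A$ fixes every staircase.
\item[\rm(iii)] If $S,T\supset\Omega_M$, then
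$a_{T,S}=a_{T\setminus\Omega_M,\,S\setminus\Omega_M}$.
\item[\rm(iv)] The relations \eqref{eq_commute} hold on $\Lambda_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (S1) and (S2).

(ii) Let $S$ be a staircase and $a_{T,S}\neq0$. By (i), $T$ lies in the box and
has the same row and column sums as $S$. Fix $b$. The beads of $S$ in the rows
$\geq b$ have the smallest possible multiset of abscissae. Since $T\unlhd S$,
the abscissae of the beads of $T$ in these rows have no larger sum. So the two
multisets agree. This holds for all $b$, whence $T=S$.

(iii) Let $S$, $T$ be finite, and let $\gamma$ be a cell whose index $k$ is
smaller than all their indices. By the definition of the involution of
$\Lambda^s$, it suffices to show that
$a_{T\cup\{\gamma\},S\cup\{\gamma\}}=a_{T,S}$. Up to a scalar,
$A\ket{S\cup\{\gamma\}}$ is $\sum_Ua_{U,S}\,u_k\wedge\ket U$. Move $u_k$ to the
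right end using (S1). The correction terms have only indices larger than $k$,
and this persists under further straightening. The leading term is
$\ket{U\cup\{\gamma\}}$ times a scalar which, by (i), does not depend on $U$.
Taking $U=S$ shows that the two scalars cancel.

(iv) Let $\pi\ket S:=\ket{S\setminus\Omega_M}$ if $S\supset\Omega_M$, and
$\pi\ket S:=0$ for the other semi-infinite $S$. If $T\unlhd S$ and
$T\supset\Omega_M$, then $S\supset\Omega_M$. With (iii), this gives
$\pi A=A\pi$. In \eqref{eq_f} and \eqref{eq_fdot}, a bead moves to a larger
index, and the exponent involves only cells of larger index than that bead.
Hence $\pi$ also commutes with $f_i$, $\dot f_j$ and their conjugates. Every
finite configuration is in the image of $\pi$ when $M\ll0$.
\end{proof}

\section{A product formula for the involution}

\subsection{Rectangles}

\begin{notation}
Let $m\geq1$, and let $\res u\in\interv1m$ denote the residue of $u$ modulo $m$.
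For integers $u<v$, put
\[
\kappa_m(u,v):=\begin{cases}
(1,\ \res u,\ v-u)&\text{if }\res u<\res v,\\
(2,\ \res u,\ 0)&\text{if }\res u=\res v,\\
(3,\ -\res v,\ u-v)&\text{if }\res u>\res v.
\end{cases}
\]
For $u<t<v$, put $\varepsilon_m(u,t,v):=1$ if $\res t\leq\min(\res u,\res v)$,
and $\varepsilon_m(u,t,v):=-1$ otherwise. Note that $\kappa_1$ is constant and
$\varepsilon_1=1$.
\end{notation}

\begin{definition}\label{def_rectangle}
A \emph{rectangle} is a quadruple of integers $\rho=(x,x';y,y')$ with $x<x'$ and
$y<y'$, taken modulo $\mZ(n,n;-l,-l)$, such that $x\not\equiv x'\pmod n$ or
$y\not\equiv y'\pmod l$. Put $n_\rho:=n$ if $y\equiv y'\pmod l$, and $n_\rho:=1$
otherwise. The rectangles are totally ordered by their \emph{keys}
\[
\bigl(\kappa_l(y,y'),\ \kappa_{n_\rho}(x,x'),\ -k(x,y),\ -k(x',y')\bigr).
\]

Suppose that $[x,y]$, $[x',y']$ are beads of $S$ and that $[x',y]$, $[x,y']$ are
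holes. Let $S'$ be obtained by moving these two beads to these two holes. We
then say that there is an \emph{edge} $e:S\to S'$ with \emph{label}
$\rho(e):=\rho$. Let $S^\uparrow$ and $S^\rightarrow$ be obtained from $S$ by
moving only the bead $[x,y]$, to $[x,y']$ and to $[x',y]$ respectively. The
\emph{weight} of $e$ is $w(e):=q^\alpha p^\beta$, where
\begin{align*}
\alpha&:=\sum_{y<t<y'}\varepsilon_l(y,t,y')
 \bigl(S^\uparrow(x,t)-S^\uparrow(x',t)\bigr),\\
\beta&:=\sum_{x<u<x'}\varepsilon_{n_\rho}(x,u,x')
 \bigl(S^\rightarrow(u,y)-S^\rightarrow(u,y')\bigr).
\end{align*}
Put $X_\rho\ket S:=w(e)\ket{S'}$ in this situation, and $X_\rho\ket S:=0$ if no
edge with label $\rho$ leaves $S$.
\end{definition}

On multi-partitions, an edge removes a ribbon and adds another one with the same
residues, so it stays in a weight subspace. It replaces two indices by two
intermediate ones with the same sum, so it strictly decreases the dominance
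order. In particular, only finitely many paths start from a given configuration.
We also have $X_\rho^2=0$.

\begin{thm}\label{thm_product}
On $\Lambda^s$ and on $\Lambda_r$, we have
\[
A=\prod_\rho(1+zX_\rho),
\]
where the rectangles increase from left to right. Equivalently,
\[
a_{T,S}=\sum z^j\,w(e_1)\cdots w(e_j),
\]
the sum being over the paths $(e_1,\ldots,e_j)$ from $S$ to $T$ such that
$\rho(e_1)>\cdots>\rho(e_j)$.
\end{thm}

Only the paths of length one survive differentiation at $q=1$. So the theorem
extends to all orders the description of $A'(1)$ by ribbon moves in
\cite[Thm.~2.11]{Y1}. Its proof takes up the rest of this section.
Configurations are finite until the last paragraph of that proof.

\subsection{A characterization of the involution}

\begin{lemma}\label{lemma_unique}
Assume that $n>r\geq1$. Let $\Theta$ be a linear endomorphism of $\Lambda_r$
that preserves the number of beads in each column, fixes the staircases, and
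satisfies $\Theta\overline{f_i}=f_i\Theta$ for all $i$. Then $\Theta=A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_finite}, $\phi:=\Theta A^{-1}$ commutes with the $f_i$,
preserves the number of beads in each column and fixes the staircases. Let
$\mathcal M$ be the set of configurations fixed by $\phi$.

\emph{Sliding.} Suppose that column $x$ of $S$ has $c$ beads and column $x+1$ is
empty. Let $S'$ be obtained by sliding these beads one step to the right. Then
$f_x^c\ket S$ is a nonzero multiple of $\ket{S'}$. So $f_x^c$ is injective on
the span of all such $S$, which is $\phi$-stable. Hence $S\in\mathcal M$ if and
only if $S'\in\mathcal M$.

\emph{At most one bead per column.} List the beads of such an $S$ as
$[x_j,y_j]$, $j\in\mZ$, with $x_j<x_{j+1}$, $x_{j+r}=x_j+n$ and
$y_{j+r}=y_j-l$. Sliding can turn $(x_j)$ into any other increasing sequence
$(x'_j)$ with $x'_{j+r}=x'_j+n$. Indeed, if $\max_j(x'_j-x_j)>0$, then since
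$n>r$ some $j$ attaining the maximum has column $x_j+1$ empty, and we slide
there; negative differences are treated symmetrically. So membership in
$\mathcal M$ depends only on $(y_j)$.

Let $r\geq2$, $S\in\mathcal M$ and $y_j\neq y_{j+1}$. We may assume that
$x_j=x$, $x_{j+1}=x+1$ and that column $x+2$ is empty. Then
$f_{x+1}f_x\ket S$ has exactly two terms. One has the same sequence $(y_j)$ as
$S$, so it is in $\mathcal M$. Hence so is the other, in which $y_j$ and
$y_{j+1}$ are exchanged periodically. Thus $\mathcal M$ is stable under these
exchanges. There are finitely many pairs $i<j$ with $1\leq i\leq r$ and
$y_i<y_j$, so finitely many exchanges make any sequence $(y_j)$ weakly
decreasing (for $r=1$ it already is). Renumber it so that $y_0>l\geq y_1$. Then
$y_r=y_0-l\geq1$, and the choice $x_j=j$ for $1\leq j\leq r$ gives a staircase.
So $\mathcal M$ contains every configuration with at most one bead per column.

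\emph{General case.} We use descending induction on the number of nonempty
columns modulo $n$. Suppose that column $x+1$ of $S$ has at least two beads. Some
column is empty, so after sliding we may assume that column $x$ is empty. Move
one of these beads to column $x$. The result $S'$ is in $\mathcal M$ by
induction, and $f_x\ket{S'}$ is a nonzero multiple of $\ket S$.
\end{proof}

This gives a short proof of the level-rank symmetry of the involution.

\begin{cor}\label{cor_transpose}
The transposition $[x,y]\mapsto[y,x]$, combined with the substitution
$q\mapsto p$, exchanges $A_{l,n}$ and $A_{n,l}$.
\end{cor}

\begin{proof}
By Lemma \ref{lemma_finite} (i) we may assume $n>r\geq1$ and $l\geq2$. The
operation exchanges \eqref{eq_fdot} and \eqref{eq_f} and preserves staircases.
By Lemma \ref{lemma_finite}, the transform of $A_{l,n}$ therefore satisfies the
hypotheses of Lemma \ref{lemma_unique}.
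\end{proof}

\subsection{Reversing the order of the rows}

\begin{lemma}\label{lemma_convex}
Let $u<t<v$ be not all congruent modulo $m$. If $\varepsilon_m(u,t,v)=-1$, then
$\kappa_m(u,t)<\kappa_m(u,v)<\kappa_m(t,v)$. If $\varepsilon_m(u,t,v)=1$, both
inequalities are reversed.
\end{lemma}

\begin{proof}
Put $a=\res u$, $c=\res t$, $b=\res v$, and call the first entry of $\kappa$ its
type.

Let $a<b$, so $\kappa(u,v)=(1,a,v-u)$. If $c>a$, then $\kappa(u,t)=(1,a,t-u)$,
while $\kappa(t,v)$ starts with $(1,c)$ or has type at least $2$. If $c\leq a$,
then $\kappa(t,v)=(1,c,v-t)$, while $\kappa(u,t)$ has type at least $2$.

Let $a=b$. The types of $\kappa(u,t),\kappa(u,v),\kappa(t,v)$ are $1,2,3$ if
$c>a$, and $3,2,1$ if $c<a$.

Let $a>b$, so $\kappa(u,v)=(3,-b,u-v)$. If $c>b$, then
$\kappa(t,v)=(3,-b,t-v)$, while $\kappa(u,t)$ starts with $(3,-c)$ or has type
at most $2$. If $c\leq b$, then $\kappa(u,t)=(3,-c,u-t)$, while $\kappa(t,v)$
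has type at most $2$.
\end{proof}

A value $\tau$ of $\kappa_l$ is called a \emph{step}. It is \emph{real} if its
type is $1$ or $3$. The pairs with $\kappa_l=\tau$ are then the translates by
$l\mZ$ of a single pair $y<y'$ with $y\not\equiv y'\pmod l$, and we call these
pairs \emph{blocks}. The step $\tau=(2,b,0)$ is \emph{imaginary}, and we then
call $b+l\mZ$ a block. In both cases, each remaining integer forms a block by
itself. So the blocks of $\tau$ partition $\mZ$.

Let $B$ be the following operator on the span of the finite subsets of
$\mZ\times\{1,2\}$: translate the subset into $\interv1{n'}\times\{1,2\}$ for
some $n'$, apply $A_{n',2}$, and translate back. By Lemma
\ref{lemma_finite} (i), this does not depend on the choices. For a real step
$\tau=\kappa_l(y,y')$, let $B_\tau$ act as $B$ on the rows $y,y'$ of $\cC$ and
leave the other cells unchanged. For $\tau=(2,b,0)$, let $B_\tau$ act as
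$A_{n,1}$ on row $b$, identified with $\cC_{n,1}$ by $[x,b+lj]\mapsto[x,1+j]$.
In both cases, $B_\tau$ preserves $\sum_{t\in P}S(x,t)$ for each $x$ and each
block $P$. Finally, put
\[
\inv_\tau(S):=\sum_{x=1}^n\ \sum_{t<t',\ \kappa_l(t,t')<\tau}S(x,t)S(x,t'),
\]
\[
K_\tau\ket S:=q^{\inv_\tau(S)}\ket S,\qquad R_\tau:=K_\tau B_\tau K_\tau^{-1}.
\]

\begin{prop}\label{prop_rows}
On $\Lambda_r$ we have $A=\prod_\tau R_\tau$, where the steps increase from left
to right.
\end{prop}

\begin{proof}
\emph{The product is locally finite.} Let $V_I$ be the span of the
configurations with indices in a finite interval $I$. It is stable under
$B_\tau$ for imaginary $\tau$, by Lemma \ref{lemma_finite} (i). For a real step
$\tau=\kappa_l(y,y')$, the operator $B_\tau$ preserves each $S(x,y)+S(x,y')$. By
dominance, it does not move the rightmost bead of row $y'$ to the right, nor the
leftmost bead of row $y$ to the left. So it also preserves $V_I$.

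Suppose that $n(y'-y)>|I|$ and $\ket S\in V_I$. By \eqref{eq_index},
\begin{equation}\label{eq_far}
\text{if $S(x,y)=1$, then $S(x',y')=0$ for all $x'\geq x$.}
\end{equation}
If $\kappa_l(y,y')$ is real, these two rows thus form a staircase, which $B$
fixes. Hence almost all $R_\tau$ are the identity on $V_I$, and
$\Theta:=\prod_\tau R_\tau$ is well defined.

\emph{Reduction.} Both $A$ and $\Theta$ commute with the insertion of empty
columns, so we may assume $n>r\geq1$. Let $S$ be a staircase. Its preimage in
$\mZ^2$ has no two points $(x,y)$, $(x',y')$ with $x<x'$ and $y<y'$. So each
$B_\tau$ acts on a staircase, and $\Theta$ fixes $\ket S$. By Lemma
\ref{lemma_unique}, it remains to prove that $\Theta\overline{f_i}=f_i\Theta$.

\emph{One step.} Fix $i$ and $\tau$, and put $h(t):=S(i,t)-S(i+1,t)$, so that
the exponent in \eqref{eq_f} is $\sum_{t>y}h(t)$. Define $f^{<\tau}$
(respectively $f^{\leq\tau}$) by changing the sign of $h(t)$ in this exponent
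whenever $\kappa_l(y,t)<\tau$ (respectively $\leq\tau$). We claim that
\begin{equation}\label{eq_step}
R_\tau f^{\leq\tau}=f^{<\tau}R_\tau .
\end{equation}

Write $y\prec t$ if either $y<t$ and $\kappa_l(y,t)\geq\tau$, or $t<y$ and
$\kappa_l(t,y)<\tau$. On each block, $\prec$ is the usual order. If $y<y'$ lie
in one block and $t$ lies outside it, then
\begin{equation}\label{eq_block}
y\prec t\iff y'\prec t .
\end{equation}
Indeed, Lemma \ref{lemma_convex} applies to these three integers, and
$\kappa_l(y,y')=\tau$. So the values of $\kappa_l$ on $\{y,t\}$ and $\{y',t\}$
lie on opposite sides of $\tau$ if $y<t<y'$, and on the same side otherwise.

Moving a bead from $[i,y]$ to $[i+1,y]$ decreases $\inv_\tau$ by the sum of the
$h(t)$ over all $t\neq y$ such that $\kappa_l$ is less than $\tau$ on $\{y,t\}$.
Therefore this move has exponent $\sum_{y\prec t}h(t)$ in
$K_\tau^{-1}f^{<\tau}K_\tau$. In $K_\tau^{-1}f^{\leq\tau}K_\tau$ the exponent is
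the same, except that the terms with $t$ in the block of $y$ change sign. For a
block $P$, let $f_P$ be given by \eqref{eq_f} with $y$ and $t$ restricted to
$P$. Let $H_P$ be the sum of the $h(t)$ over the $t\notin P$ with $y\prec t$,
where $y\in P$. By \eqref{eq_block}, $H_P$ does not depend on $y$, and it is a
sum over a union of blocks. We obtain
\[
K_\tau^{-1}f^{<\tau}K_\tau=\sum_Pf_P\,q^{H_P},\qquad
K_\tau^{-1}f^{\leq\tau}K_\tau=\sum_P\overline{f_P}\,q^{H_P}.
\]
The operator $B_\tau$ commutes with each $q^{H_P}$. Moreover
$B_\tau\overline{f_P}=f_PB_\tau$. If $P$ is a singleton, this holds because
$f_P=\overline{f_P}$ acts on cells that $B_\tau$ does not involve. Otherwise it
is Lemma \ref{lemma_finite} (iv), for $A_{n',2}$ if $\tau$ is real and for
$A_{n,1}$ if $\tau$ is imaginary. This proves \eqref{eq_step}.

\emph{All steps.} Given $I$, choose $I'\supset I$ with $f_iV_I\subset V_{I'}$.
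Let $\tau_1<\cdots<\tau_j$ consist of the imaginary steps and the steps
$\kappa_l(y,y')$ with $n(y'-y)\leq|I'|$. Then
$\Theta=R_{\tau_1}\cdots R_{\tau_j}$ on $V_{I'}$. By \eqref{eq_far}, the sign
changes due to the other steps affect only terms $h(t)$ that vanish. So on $V_I$
we have $f^{<\tau_1}=f_i$, $f^{\leq\tau_c}=f^{<\tau_{c+1}}$ for $c<j$, and
$f^{\leq\tau_j}=\overline{f_i}$. Applying \eqref{eq_step} $j$ times gives
$\Theta\overline{f_i}=f_i\Theta$ on $V_I$.
\end{proof}

The conjugation by $K_\tau$ is computed as follows.

\begin{lemma}\label{lemma_inv}
Let $\tau=\kappa_l(y,y')$. Moving a bead of $S$ from $[x,y]$ to a hole $[x,y']$
increases $\inv_\tau$ by $\sum_t\varepsilon_l(y,t,y')S(x,t)$, where $t$ runs
over the integers with $y<t<y'$ that are outside the block of $y$.
\end{lemma}

\begin{proof}
Another bead $[x,t]$ contributes $1$ if $\kappa_l$ is less than $\tau$ on
$\{t,y'\}$ but not on $\{t,y\}$, it contributes $-1$ in the opposite case, and
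$0$ otherwise. If $t$ is in the block of $y$, both values equal $\tau$. If not,
apply Lemma \ref{lemma_convex}.
\end{proof}

\subsection{End of the proof}

The factors $B_\tau$ are themselves matrices of bar involutions. We determine
them by applying Proposition \ref{prop_rows} in the transposed direction.

\begin{lemma}\label{lemma_two_rows}
For $x<x'$, let $Y_{x,x'}$ replace beads at $(x,1),(x',2)$ by beads at
$(x',1),(x,2)$, with coefficient $p^{\sum_{x<u<x'}(S(u,1)-S(u,2))}$, and act by
$0$ when this move is impossible. Then $B=\prod_{x<x'}(1+zY_{x,x'})$, where
$(x,x')$ decreases from left to right.
\end{lemma}

\begin{proof}
In the box of $\cC_{2,2}$, the only distinct configurations with equal row and
column sums are $U=\{(1,1),(2,2)\}$ and the staircase $U'=\{(2,1),(1,2)\}$. The
vector $f_1\ket{\{(1,1),(1,2)\}}=\ket U+q\ket{U'}$ is bar-invariant. Hence
$A\ket U=\ket U+z\ket{U'}$, and $A$ fixes the other subsets of this box.

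Now apply Proposition \ref{prop_rows} to the subsets of the box of
$\cC_{2,l'}$. The imaginary steps act on staircases. So do the real steps
$\kappa_{l'}(y,y')$ with $1\leq y\leq l'<y'$, since the beads of row $y'$ then
have abscissae at most $0$. The remaining steps are $(1,y,y'-y)$ with
$1\leq y<y'\leq l'$, and for them $\varepsilon_{l'}(y,t,y')=-1$. Let $Z_{y,y'}$
be the move $U\to U'$ in the rows $y,y'$, and put
$e_{y,y'}:=\sum_{y<t<y'}(S(1,t)-S(2,t))$. Lemma \ref{lemma_inv} gives, on this
box,
\[
A=\prod_{(y,y')\text{ increasing}}\bigl(1+zq^{-e_{y,y'}}Z_{y,y'}\bigr).
\]
Since $A=\overline A^{\,-1}$, $\overline z=-z$ and $Z_{y,y'}^2=0$, we also have
\[
A=\prod_{(y,y')\text{ decreasing}}\bigl(1+zq^{e_{y,y'}}Z_{y,y'}\bigr).
\]
Transposing by Corollary \ref{cor_transpose} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_product}]
By Proposition \ref{prop_rows}, the theorem holds on $\Lambda_r$ once we know
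that, for every step $\tau$,
\begin{equation}\label{eq_one_step}
R_\tau=\prod_{\rho=(x,x';y,y'),\ \kappa_l(y,y')=\tau}(1+zX_\rho).
\end{equation}

Let $\tau=\kappa_l(y,y')$ be real, and fix $y,y'$. The rectangles in
\eqref{eq_one_step} correspond to the pairs $x<x'$. They have $n_\rho=1$, so
their keys increase as $(x,x')$ decreases. Also $S^\rightarrow$ agrees with $S$
on the cells that occur in $\beta$. Thus Lemma \ref{lemma_two_rows} gives the
required order and the factors $p^\beta$. Conjugation by $K_\tau$ multiplies the
coefficient of an edge $S\to S'$ by $q^{\inv_\tau(S')-\inv_\tau(S)}$. Now
$S^\uparrow$ is obtained from $S$ by raising a bead in column $x$, and from $S'$
by raising a bead in column $x'$. So $\inv_\tau(S')-\inv_\tau(S)=\alpha$ by Lemma
\ref{lemma_inv}. This proves \eqref{eq_one_step} for real steps.

If $n=1$ and $\tau$ is imaginary, both sides of \eqref{eq_one_step} are $1$: the
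left side by (S3), the right side because the product is empty. So the theorem
holds on $\Lambda_r$ for $n=1$ and all $l$. Transposition
$\cC_{1,n}\to\cC_{n,1}$ preserves indices and the order of the rectangles, and
exchanges $\alpha$ and $\beta$. By Corollary \ref{cor_transpose}, the theorem
holds on $\Lambda_r$ for $l=1$ and all $n$.

Now let $n,l$ be arbitrary and $\tau=(2,b,0)$. The case $l=1$ expresses $B_\tau$
as a product over the rectangles in \eqref{eq_one_step}, in the required order.
Its coefficients are $q^{\alpha'}p^\beta$, where $\alpha'$ is the part of the
sum $\alpha$ with $t\equiv b\pmod l$; note that $\varepsilon_l(y,t,y')=1$ for
these $t$. By Lemma \ref{lemma_inv}, conjugation by $K_\tau$ supplies the other
terms of $\alpha$. This proves \eqref{eq_one_step} in all cases.

Finally, let $S,T$ be semi-infinite, and choose $M$ with $S,T\supset\Omega_M$.
Every configuration on a path from $S$ to $T$ dominates $T$, so it contains
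$\Omega_M$. Hence no label of such a path has a corner in $\Omega_M$. The cells
that occur in $\alpha$ and $\beta$ have larger index than the corner $[x,y]$. So
deleting $\Omega_M$ changes neither the paths nor their labels and weights, and
we conclude by Lemma \ref{lemma_finite} (iii).
\end{proof}

\section{Computation of the canonical bases of $\Fq$}

\begin{notation}
Fix $\epsilon=\pm1$, $\bd s_l$, and a multi-partition $\bd\mu_l$ of size
$N\geq1$, with configuration $S_0$. Let $D$ be the dimension of the weight
subspace of $\Fq$ containing $\ket{S_0}$. Let $\Gamma$ be the graph formed by
the configurations that can be reached from $S_0$, together with their edges.
It is acyclic and has at most $D$ vertices. For $g\in\mZ[q,q^{-1}]$, let
$[g]_\epsilon$ be the sum of the terms of $g$ that lie in
$q^\epsilon\mZ[q^\epsilon]$. The \emph{input size} is
\[
\mathsf N:=l+N+\log n+\log(1+\max_b|s_b|).
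\]
Thus partitions are written in unary, and $n$ and $\bd s_l$ in binary. Bit
operations are counted on a random access machine.
\end{notation}

\subsection{The algorithm}\label{section_algo}

We attach a Laurent polynomial $g_S$ to each vertex of $\Gamma$, and a Laurent
polynomial $v(e)$ to each edge. Visit the vertices in an order in which the
source of each edge precedes its target. At the vertex $S$, do the following.
\begin{enumerate}
\item If $S=S_0$, put $g_S:=1$. Otherwise put
\begin{equation}\label{eq_g}
g_S:=\Bigl[\ \sum_{e'\text{ entering }S}v(e')\Bigr]_\epsilon .
\end{equation}
\item For each edge $e$ leaving $S$, put
\begin{equation}\label{eq_v}
v(e):=z\,w(e)\Bigl(\overline{g_S}+
\sum_{e'\text{ entering }S,\ \rho(e')>\rho(e)}v(e')\Bigr).
\end{equation}
\end{enumerate}

\begin{prop}\label{prop_algo}
We have $G^\epsilon(\bd\mu_l,\bd s_l)=\sum_{S\in\Gamma}g_S\ket S$.
\end{prop}

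\begin{proof}
Define instead the $g_S$ to be the coefficients of
$G^\epsilon(\bd\mu_l,\bd s_l)$, for all $S$ in the weight subspace.
Bar-invariance says that $A$ maps $\sum_S\overline{g_S}\ket S$ to
$\sum_Sg_S\ket S$. Apply the factors of Theorem \ref{thm_product} to the first
vector one at a time, starting with the largest rectangle. Let $v(e)$ be the
quantity that the factor of $\rho(e)$ adds to the coefficient of the target of
$e$. Just before this factor acts, the coefficient of the source $S$ of $e$ is
the bracket in \eqref{eq_v}. So \eqref{eq_v} holds. After the last factor, we
have
\[
g_S-\overline{g_S}=\sum_{e'\text{ entering }S}v(e').
\]
For $S\neq S_0$ we know that $g_S\in q^\epsilon\mZ[q^\epsilon]$, so this gives
\eqref{eq_g}. An edge entering a vertex outside $\Gamma$ has its source outside
$\Gamma$. By descending induction on dominance, \eqref{eq_g} and \eqref{eq_v}
show that for $S\notin\Gamma$, both $g_S$ and the $v(e)$ with source $S$ vanish.
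What remains is the recursion on $\Gamma$.
\end{proof}

\subsection{The cost of the algorithm}

Let $\delta\geq1$ be the least integer such that at most $\delta$ edges leave,
and at most $\delta$ edges enter, each vertex of $\Gamma$.

\begin{lemma}\label{lemma_size}
We have $\delta\leq2lN^2$. Every path in $\Gamma$ has length at most $2lN^2$,
and every edge satisfies $|\alpha|+|\beta|<4lN$. The edges leaving a given
vertex, with their keys and weights, can be listed in time $\mathsf N^{O(1)}$.
\end{lemma}

\begin{proof}
For a multi-partition of size $N$ and $b\in\interv1l$, the cell $[u,b]$ is a
bead if $u\leq s_b-N$ and a hole if $u>s_b+N$. Let $W$ be the set of the $2lN$
remaining cells. It contains the corners of the label of every edge.

There are exactly $N$ pairs formed by a hole and a bead to its right in the same
row, one for each hook, and their distance is at most $N$. The two corners in
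row $y'$ of an outgoing label form such a pair. Together with the cell
$[x,y]\in W$, this pair determines the label. So at most $2lN^2$ edges leave a
vertex, and they can be listed by trying all the possibilities. For incoming
edges, use the pair in row $y$ and the cell $[x,y']$.

We have $|\beta|<x'-x\leq N$. Since $S^\uparrow$ agrees with $S$ outside $W$, an
integer $t$ contributes to $\alpha$ only if $[x,t]=[u,b]$ with $b\in\interv1l$
and $s_b-2N<u\leq s_b+N$. There are at most $3lN$ such $t$, and they can be
listed. This bounds $|\alpha|$ and shows how to compute it.

Finally, number the cells of $W$ from $1$ to $2lN$ by increasing index. To a
node $(i,j,b)$ of a multi-partition, assign the number of the cell
$[s_b+j-i,b]\in W$. Let $\Phi(S)\leq2lN^2$ be the sum of these numbers. An edge
replaces, for each $u$ with $x\leq u<x'$, a node at $[u,y']$ by a node at
$[u,y]$. So it decreases $\Phi$, which bounds the length of a path.
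\end{proof}

\begin{lemma}\label{lemma_log}
We have $\delta=O(n^2l^2\log^6(2D))$, with an absolute implied constant.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{section_config}. Let $d$ be the largest
value of $\sum|\nu^{ab}|$ on the weight subspace. Varying the $\nu^{ab}$ shows
that $D$ is at least the number of partitions of $d$, so $d=O(\log^2(2D))$. By
\eqref{eq_energy} and the maximality of $d$, every integer matrix $c$ with the
prescribed row and column sums satisfies
$\|c\|^2:=\sum c_{ab}^2\geq2\mathcal E-2d$.

Let $c,c'$ be the matrices of two configurations in the weight subspace. The odd
entries of $c+c'$ are the edges of a bipartite graph with even degrees, which is
an edge-disjoint union of cycles. Round $(c+c')/2$ alternately up and down along
these cycles. This gives integer matrices $e,e'$ with the prescribed row and
column sums, such that $e+e'=c+c'$ and $|e_{ab}-e'_{ab}|\leq1$. Hence
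\[
\tfrac12\sum_{a,b}\bigl((c_{ab}-c'_{ab})^2-(e_{ab}-e'_{ab})^2\bigr)
=\|c\|^2+\|c'\|^2-\|e\|^2-\|e'\|^2\leq4d .
\]
Each summand is nonnegative, so $(c_{ab}-c'_{ab})^2\leq8d+1\leq(2d+1)^2$. Since
$|\nu^{ab}|\leq d$, each runner has at most $4d+1$ cells that are beads for some
configurations in the weight subspace and holes for others. The corners of a
label are such cells. A rectangle is determined by its corner $[x,y]$, the
corner in the same row, and the corner in the same column. Therefore
$\delta\leq nl\cdot n\cdot l\cdot(4d+1)^3$.
\end{proof}

\begin{thm}\label{thm_cost}
The algorithm of Section \ref{section_algo} computes
$G^\epsilon(\bd\mu_l,\bd s_l)$ with at most $3\delta D$ additions or
subtractions of Laurent polynomials, $2\delta D$ multiplications by a signed
power of $q$, and $D$ truncations and conjugations, where
\[
\delta\leq2lN^2\qquad\text{and}\qquad\delta=O(n^2l^2\log^6(2D)).
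\]
It uses $D\cdot\mathsf N^{O(1)}$ bit operations in all. Consequently, the
transition matrix between the standard basis and either canonical basis of the
weight subspace can be computed with $D^2\cdot\mathsf N^{O(1)}$ bit operations.
\end{thm}

\begin{proof}
At each vertex, sort the incident edges by decreasing label, and keep the
bracket in \eqref{eq_v} as a running sum. An edge then costs one addition in
\eqref{eq_g}, one addition in the running sum, and one multiplication by
$zw(e)$. The last consists of two multiplications by signed powers of $q$ and
one subtraction. There are at most $\delta D$ edges, so Lemmas \ref{lemma_size}
and \ref{lemma_log} give the first assertion.

A vertex is encoded by a subset of the set $W$ from the proof of Lemma
\ref{lemma_size}. By that lemma, a search from $S_0$ builds $\Gamma$ in time
$D\cdot\mathsf N^{O(1)}$, and we may visit the vertices by decreasing $\Phi$.

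It remains to bound the polynomials. Put $L:=2lN^2$. Multiplication by $zw(e)$
shifts exponents by at most $4lN$, so all exponents have absolute value at most
$4lNL$. Let $\|g\|_1$ be the sum of the absolute values of the coefficients of
$g$. If $S\neq S_0$ and $\|v(e')\|_1\leq M$ for the edges entering $S$, then
$\|g_S\|_1\leq\delta M$, and $\|v(e)\|_1\leq4\delta M$ for the edges leaving
$S$. So all the integers that occur have absolute value at most
$(4\delta)^{L+1}$, and each polynomial has $\mathsf N^{O(1)}$ bits.
\end{proof}

\begin{prop}\label{prop_sharp}
There are weight subspaces, with $D\to\infty$ and $\mathsf N=D^{o(1)}$, in which
one vector $G^+$ has $D$ nonzero coefficients and the matrix $\Delta^+$ has
$D^{2-o(1)}$ nonzero entries. Hence the exponents of $D$ in the bit complexities
of Theorem \ref{thm_cost} are optimal, even if zero entries need not be written.
\end{prop}

\begin{proof}
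Take $n=l=r$, $\bd s_l=(1,\ldots,1)$ and
$\bd\mu_l=(\emptyset,(1),\ldots,(r-1))$. By \eqref{eq_energy}, the weight
subspace is spanned by the unions of $\Omega_0$ with a permutation matrix in the
box, so $D=r!$. By \eqref{eq_f}, the bar-invariant vector
\[
f_1(f_2f_1)\cdots(f_{r-1}\cdots f_1)\ket{\bd\emptyset_l,\bd s_l}
\]
has coefficient $q^{\ell(\sigma)}$ at the permutation $\sigma$, where $\ell$ is
the length. So it is $G^+(\bd\mu_l,\bd s_l)$. By \cite{U}, the entries of
$\Delta^+$ on this subspace are the Kazhdan--Lusztig polynomials of
$\mathfrak S_r$, up to normalization. There is thus a nonzero entry for each
pair of permutations that are comparable in the Bruhat order. By Hammett and
Pittel \cite{HP}, the number of these pairs is at least a constant times
$(0.708)^r(r!)^2$.
\end{proof}

\begin{remark}
This is optimality in the worst case. For a given $\bd\mu_l$, the leading factor
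$D$ can be replaced by the number of vertices of $\Gamma$. We have not proved
that it can be replaced by the number of nonzero coefficients of
$G^\epsilon(\bd\mu_l,\bd s_l)$, which may be smaller (see Example
\ref{example_level_two}).
\end{remark}

\subsection{A single coefficient}

For a path $\pi=(e_1,\ldots,e_j)$ starting at $S_0$, put $v_1:=zw(e_1)$ and
\[
v_{i+1}:=\begin{cases}
zw(e_{i+1})\bigl(\overline{[v_i]_\epsilon}+v_i\bigr)
 &\text{if }\rho(e_i)>\rho(e_{i+1}),\\
zw(e_{i+1})\,\overline{[v_i]_\epsilon}&\text{otherwise.}
\end{cases}
\]
Let $\Psi^\epsilon(\pi):=[v_j]_\epsilon$. The next result is an analogue of
Brenti's path formula for ordinary Kazhdan--Lusztig polynomials \cite{B}.

\begin{cor}\label{cor_paths}
For $\bd\lambda_l\neq\bd\mu_l$, we have
$\Delta^\epsilon_{\bd\lambda_l,\bd\mu_l}(q)=\sum_\pi\Psi^\epsilon(\pi)$, where
$\pi$ runs over all paths from $\bd\mu_l$ to $\bd\lambda_l$. The coefficient of
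a given power of $q$ in this polynomial is a difference of two $\#\mathrm P$
functions of the input. In particular, it can be computed in space
$\mathsf N^{O(1)}$.
\end{cor}

\begin{proof}
The operations in \eqref{eq_g} and \eqref{eq_v} are additive. By induction,
$v(e)$ is therefore the sum of the $v_j$ over the paths from $S_0$ whose last
edge is $e$. This gives the formula. By Lemma \ref{lemma_size}, a path has a
description of polynomial length, which can be checked, and from which
$\Psi^\epsilon(\pi)$ can be computed, in polynomial time. Sum the positive and
the negative contributions separately.
\end{proof}

A matching lower bound follows by combining two known results.

\begin{prop}\label{prop_hard}
Computing $\Delta^+_{\lambda,\mu}(q)$ is $\#\mathrm P$-hard under
polynomial-time Turing reductions, already for $n=2$ and $l=1$.
\end{prop}

\begin{proof}
Let $\xi,\eta,\zeta$ be partitions with $|\xi|+|\eta|=|\zeta|=d$. Let $\lambda$
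and $\mu$ have $2$-core $(d-1,\ldots,1)$ and $2$-quotients $(\xi',\eta)$ and
$(\emptyset,\zeta)$, where $\xi'$ is the conjugate of $\xi$ and the second entry
sits on the runner that carries the largest bead of the core. These partitions
have size $O(d^2)$. The formula for Rouquier blocks \cite{LM,CT} (see also
\cite{Ly}) gives $\Delta^+_{\lambda,\mu}(q)=q^{|\xi|}c^\zeta_{\xi\eta}$, where
$c^\zeta_{\xi\eta}$ is a Littlewood--Richardson coefficient. Computing these
coefficients from unary input is $\#\mathrm P$-complete under Turing reductions.
This is a theorem of Liu and Meng \cite[Cor.~C.3]{LiM}, proved independently by
Panova.
\end{proof}

\section{Examples}

\begin{example}
Take $n=2$, $l=1$ and charge $0$. Three edges can be reached from $(2,2)$:
\[
\begin{array}{c|c|c}
e&\rho(e)&w(e)\\\hline
(2,2)\to(2,1,1)&(-2,-1;1,2)&1\\
(2,2)\to(1^4)&(-3,0;1,2)&p^{-1}\\
(2,1,1)\to(1^4)&(-3,-2;1,3)&1
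\end{array}
\]
They are listed by decreasing label, so the path of length two contributes in
Theorem \ref{thm_product}. Since $z^2+zp^{-1}=q^{-2}-1$, we get
\[
\overline{\ket{(2,2)}}=\ket{(2,2)}+(q-q^{-1})\ket{(2,1,1)}
+(q^{-2}-1)\ket{(1^4)} .
\]
\end{example}

\begin{example}\label{example_level_two}
Take $n=l=2$, $\bd s_l=(0,0)$, $\epsilon=1$ and $\bd\mu_l=((2,1),(1))$. The
weight subspace has dimension $16$. Besides $S_0$, the vertices of $\Gamma$ are
\[
\begin{gathered}
S_1=((1,1),(1,1)),\qquad S_2=(\emptyset,(1^4)),\qquad S_3=((2,2),\emptyset),\\
S_4=((2,1,1),\emptyset),\qquad S_5=((1^4),\emptyset).
\end{gathered}
\]
Here are the edges, by decreasing label, with the values given by \eqref{eq_v}.
\[
\begin{array}{c|c|c|c}
e&\rho(e)&w(e)&v(e)\\\hline
S_1\to S_2&(-1,1;0,1)&1&q^{-1}z\\
S_0\to S_2&(-1,2;0,1)&p&-q^{-1}z\\
S_0\to S_1&(1,2;0,1)&1&z\\
S_3\to S_4&(-2,-1;1,3)&1&q^{-1}z\\
S_3\to S_5&(-3,0;1,3)&p^{-1}&-z\\
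S_4\to S_5&(-3,-2;1,5)&1&z\\
S_1\to S_5&(-1,1;-1,2)&q^{-1}&z\\
S_0\to S_4&(0,1;-1,2)&q&qz\\
S_2\to S_5&(-3,1;1,2)&1&0\\
S_0\to S_3&(0,1;1,2)&1&z
\end{array}
\]
The sums of the $v(e)$ entering $S_1,\ldots,S_5$ are $z$, $0$, $z$,
$q^2-q^{-2}$ and $z$. Therefore
\[
G^+(\bd\mu_l,\bd s_l)=\ket{S_0}+q\ket{S_1}+q\ket{S_3}+q^2\ket{S_4}+q\ket{S_5}.
\]
This is the eleventh column of the matrix $\Delta_0(q)$ in \cite[\S4]{Y}.
\end{example}

\end{document}
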